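\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\as}{{\mathrm a}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Lax Equations for the Kac--van Moerbeke Hierarchy]{On the Classification of Lax Equations for the Kac--van Moerbeke Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the translation invariant lattice equations which admit a Lax pair with a Jacobi operator with zero diagonal, with the associated Dirac-type operator, or with either half of its square. The answer is the same in all four cases. For finite range, with no regularity assumed, it is the Kac--van Moerbeke hierarchy. For infinite range and continuous right-hand side, it is the extension of this hierarchy from polynomials to continuous functions. We also prove that generalized Toda flows exist, are unique, and act by unitary conjugation for all locally bounded Borel functions, which answers a question of Ong and Remling.
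\end{abstract}

\maketitle

\section{Introduction}

The Kac--van Moerbeke (KM) equation \cite{km} is the first member of a hierarchy which can be built either on a Jacobi operator $H$ with zero diagonal or on a super-symmetric Dirac-type operator $D$, see \cite{bght}. Michor and Teschl \cite[Thm.~4.4]{mt} proved that the two constructions lead to the same equations. Their theorem compares two explicit families of Lax partners for $H$ and $D$, and one may ask whether other partners produce other equations. We answer this with the partner left arbitrary: it only has to be a matrix with bounded entries, it may depend on the solution in any way, and it only has to exist at periodic sequences.

We show that every translation invariant equation of finite range with such a Lax pair belongs to the KM hierarchy (Theorem~\ref{thmfin}). Its right-hand side may be an arbitrary function of the neighboring coefficients, and these may be complex. If the range is infinite and the right-hand side is continuous in the product topology, the equations with a Lax pair are exactly $\dot H=[f(H)_\as,H]$, where $f$ is continuous and even and $f(H)_\as$ is the skew-symmetrization of $f(H)$ (Theorem~\ref{thminf}). The same holds for general Jacobi operators, with $f$ no longer even. Finally, these equations are globally and uniquely solvable and act by unitary conjugation, even for Borel functions $f$ (Theorem~\ref{thmflow}).

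The closest earlier characterization we know is due to Ong \cite{ong}, following a proposal of Remling \cite{rem}. It recovers the Toda hierarchy from the assumption that there is a zero curvature matrix which is polynomial in the spectral parameter and continuous in $H$. In the finite range case we prove that a polynomial zero curvature matrix exists, and in the infinite range case we do without one. Ong and Remling \cite{or} constructed the flows for $f\in C^2$. They proved unitary equivalence for analytic $f$, left it open for $f\in C^2$, and pointed to the unboundedness of $f(H)_\as$ as the obstacle for more general $f$. Zhang, Kotani, and Xu \cite{zkx} gave another construction for analytic symbols. Unbounded coefficients, which we do not consider, are treated in \cite{kxz}, \cite{zh}.

Section~\ref{secth} sets up the Toda and KM equations associated with a function $f$, and Section~\ref{seclax} derives conservation laws from an arbitrary Lax pair. The classification is carried out in Section~\ref{secfin} for finite range and in Section~\ref{secinf} for infinite range. Section~\ref{secflow} constructs the flows.

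\section{The Toda hierarchy for general functions}
\label{secth}

This section fixes the notation, following \cite{or} and \cite[Chap.~12]{tjac}. Write $S^\pm u(n)=u^\pm(n)=u(n\pm1)$ and let $\cJ$ be the vector space of all operators
\[
H=aS^++a^-S^-+b,\qquad a,b\in\ell^\infty(\Z,\R),
\]
in $\ell^2(\Z)$. Zeros of $a$ are allowed. The subspace $b\equiv0$ is denoted by $\cJ_0$. For a matrix $C$ let $C_+$, $C_-$, $C_d$ be its strictly upper triangular, strictly lower triangular, and diagonal parts, and set $C_\as=C_+-C_-$. Products of matrices are formed entrywise, which is legitimate if all factors but one are banded.

Let $f:\R\to\R$ be a Borel function which is bounded on bounded sets. Since $f(H)$ commutes with $H$,
\begin{equation}\label{defX}
X_f(H):=[f(H)_\as,H]=[2f(H)_++f(H)_d,H].
\end{equation}
The first commutator is symmetric and the second vanishes below the first subdiagonal. Hence $X_f(H)\in\cJ$, and $\dot H=X_f(H)$ reads
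\begin{equation}\label{toda}
\dot a=a(g_f^+-g_f),\qquad \dot b=h_f-h_f^-,
\end{equation}
where $g_f(n)=f(H)_{nn}$ and $h_f(n)=2a(n)f(H)_{n,n+1}$. Polynomials $f$ give the Toda hierarchy.

Conjugation by $\Sigma u(n)=(-1)^nu(n)$ maps $H\in\cJ_0$ to $-H$. So for even $f$ we have $h_f=0$ on $\cJ_0$, and $X_f$ maps $\cJ_0$ into itself. With $G_j(n)=(H^{2j})_{nn}$, even polynomials give the KM hierarchy
\begin{equation}\label{km}
\dot a=a\sum_{l=0}^rc_{r-l}\,(G_{l+1}^+-G_{l+1}).
\end{equation}
We do not normalize $c_0$ to one. By \cite[Cor.~4.2]{mt},
\begin{equation}\label{rec}
G_{j+1}^+-G_{j+1}=\Lambda G_j,\qquad \Lambda u:=(a^+)^2u^{++}+a^2(u^+-u)-(a^-)^2u^-.
\end{equation}
For polynomial $f$ all these formulas are algebraic and remain valid for complex coefficients.

\section{Lax pairs and conservation laws}
\label{seclax}

Given $a$, define $(Au)(n)=a(2n+1)u(n+1)+a(2n)u(n)$ and
\[
D=\begin{pmatrix}0&A^\top\\A&0\end{pmatrix},\qquad H_1=A^\top A,\qquad H_2=AA^\top .
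\]
Let $X$ be a vector field which commutes with translations. A dot over a function of finitely many coefficients will denote its derivative in the direction $X(H)$. For $L\in\{H,D,H_1,H_2\}$ we say that $X$ has an \emph{$L$-Lax pair at $H$} if
\[
\dot L=[P,L]\quad\text{for some matrix $P$ with bounded entries.}
\]
The last three choices of $L$ are considered only for $b\equiv0$.

The operators $D$ and $H$ are related by the familiar interleaving of components. Let $W(u,v)$ be the sequence with values $u(n)$ at $2n$ and $v(n)$ at $2n+1$.

\begin{lemma}\label{lemW}
Let $b\equiv0$. Then $WDW^{-1}=H$. If $f(\lambda)=\tilde f(\lambda^2)$ and $Q=\tilde f(H_1)_\as\oplus\tilde f(H_2)_\as$, then $WQW^{-1}=f(H)_\as$. In particular, $X_f$ has all four Lax pairs at every $H$.
\end{lemma}

\begin{proof}
The first claim follows by writing out $Hw$ at even and at odd sites. Squaring gives $f(H)=W(\tilde f(H_1)\oplus\tilde f(H_2))W^{-1}$. Since $n\mapsto2n$ and $n\mapsto2n+1$ are increasing, the second claim follows. Hence $\dot D=[Q,D]$ along $X_f$, and the equation for $D^2=H_1\oplus H_2$ gives $\dot H_k=[\tilde f(H_k)_\as,H_k]$.
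\end{proof}

For polynomials $\tilde f$, the operator $Q$ is the one used in \cite{bght}, so the lemma contains \cite[Thm.~4.4]{mt}. Our concern is the converse of its last statement.

Let $H$ be $N$-periodic with $a(n)\ne0$ for all $n$. Introduce
\[
M(n)=\frac1{a(n)}\begin{pmatrix}z-b(n)&-1\\a(n)^2&0\end{pmatrix},\qquad \Delta(z)=\tr M(N)\cdots M(1),
\]
and set $\alpha=a(1)\cdots a(N)$, $p=\alpha\Delta$, and $\tau_j=\sum_{n=1}^N(H^j)_{nn}$. Note that $p$ is monic in $z$ and is a polynomial in the $b(n)$ and the squares $a(n)^2$. If $H_\theta$ is the restriction of $H$ to the sequences with $u(n+N)=e^{i\theta}u(n)$, Floquet theory (see \cite[Chap.~5]{sim}) gives the polynomial identities
\begin{equation}\label{floq}
\det(z-H_\theta)=p(z)-2\alpha\cos\theta,\qquad \tau_j=\int_0^{2\pi}\tr H_\theta^j\,\frac{d\theta}{2\pi}.
\end{equation}

\begin{lemma}\label{lemcons}
Let $H$ be $N$-periodic with nonvanishing, possibly complex, $a$. If $X$ has one of the four Lax pairs at $H$, then $\dot\tau_j=0$ for all $j$. If $\dot\tau_j=0$ for all $j$, then $\dot\Delta=0$.
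\end{lemma}

\begin{proof}
By Lemma~\ref{lemW} the case $L=D$ reduces to $L=H$. In the other cases $(L^j)^{\textstyle\cdot}=[P,L^j]$. In the sum
\[
\sum_{|n|\le K}[P,L^j]_{nn}=\sum_{|n|\le K}\sum_m\big(P_{nm}(L^j)_{mn}-(L^j)_{nm}P_{mn}\big)
\]
the terms with $|m|\le K$ cancel, and the rest is bounded as $K\to\infty$. The diagonal of $(L^j)^{\textstyle\cdot}$ is periodic, so its sum over a period vanishes. This settles $L=H$. For $b\equiv0$ the traces of $H_1^j$ and $H_2^j$ over $N$ sites are equal by cyclicity and add up to $2\tau_{2j}$, while $\tau_{2j+1}=0$. This settles $L=H_1,H_2$.

Now expand $\log\det(1-H_\theta/z)$ for large $z$, differentiate, and average over $\theta$. By \eqref{floq},
\[
\int_0^{2\pi}\frac{\dot p-2\dot\alpha\cos\theta}{p-2\alpha\cos\theta}\,\frac{d\theta}{2\pi}=0,
\]
that is, $p\dot p\,(1+O(p^{-2}))=2\alpha\dot\alpha\,(1+O(p^{-2}))$ as $z\to\infty$. The polynomial $p\dot p$ is therefore bounded. Hence $\dot p=0$, and then $\dot\alpha=0$.
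\end{proof}

\section{Equivalence of all Lax pairs: finite range}
\label{secfin}

In this section $b\equiv0$, and we assume the following.

\begin{hypo}\label{hfin}
The set $\Omega\subseteq\C\setminus\{0\}$ contains two numbers with different squares, and for some $k\in\N$ and some function $\Xi:\Omega^{2k+1}\to\C$ the vector field $X$ is given by
\[
\dot a(n)=\Xi\big(a(n-k),\dots,a(n+k)\big),\qquad a\in\Omega^\Z.
\]
\end{hypo}

We first construct a zero curvature representation. The proof adapts the standard fact that a deformation of an irreducible representation which fixes all traces is a conjugation.

\begin{lemma}\label{lemzc}
Suppose $\dot\Delta=0$ for all periodic $a\in\Omega^\Z$ and all their periods. Then there are traceless $2\times2$ matrices $V(n)$, depending only on $a(n-k),\dots,a(n+k-1)$ and polynomial in $z$ of uniformly bounded degree, such that for all $a\in\Omega^\Z$
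\begin{equation}\label{zc}
\dot M=V^+M-MV.
\end{equation}
\end{lemma}

\begin{proof}
Consider the directed graph with vertex set $\Omega^{2k}$ in which every word $e\in\Omega^{2k+1}$ is an edge from its first $2k$ letters to its last $2k$ letters. Let $M_e$ be the transfer matrix of the middle letter of $e$, and $\dot M_e$ its derivative in the direction $\Xi(e)$. For a path $\gamma$ let $M_\gamma$ be the product of the $M_e$, with later edges on the left, and define $\dot M_\gamma$ by the product rule. Closed paths correspond to periodic sequences, so $\tr\dot M_\gamma=0$ for them.

Fix a vertex $v$ and let $\mathcal A$ be the algebra of $2\times2$ matrices over $\C[z]$, with matrix units $E_{ij}$. We claim that the $M_\gamma$ with $\gamma$ closed at $v$ span $\mathcal A$ over $\C[z]$. For any word $w$, the word $vwv$ describes such a path, and $M_\gamma=C_2M_wC_1$. Here $M_w$ is the product of the transfer matrices of the letters of $w$, and $C_1,C_2$ have determinant one and do not depend on $w$. The span of the $M_w$ is an algebra containing $zE_{11}-E_{12}+s^2E_{21}$ for two values of $s^2$. It thus contains $E_{21}$, then $(zE_{11}-E_{12})E_{21}=-E_{11}$, then $E_{12}$ and $E_{22}$. This proves the claim.

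If $\sum c_\gamma M_\gamma=0$ with $c_\gamma\in\C[z]$, then for every path $\eta$ closed at $v$
\[
0=\sum c_\gamma\tr\big(\dot M_\gamma M_\eta+M_\gamma\dot M_\eta\big)=\tr\Big(\sum c_\gamma\dot M_\gamma M_\eta\Big),
\]
so $\sum c_\gamma\dot M_\gamma=0$. Hence $M_\gamma\mapsto\dot M_\gamma$ extends to a $\C[z]$-linear derivation $\partial$ of $\mathcal A$. It equals $[V_v,\,\cdot\,]$, where $V_v$ is the traceless part of $\sum_i\partial(E_{i1})E_{1i}$.

For any vertex $v'$ choose a path $\eta$ from $v$ to $v'$ and set
\[
V_{v'}=(\dot M_\eta+M_\eta V_v)M_\eta^{-1}.
\]
If $\zeta$ is a path back to $v$, the identity $(M_\zeta M_\eta)^{\textstyle\cdot}=[V_v,M_\zeta M_\eta]$ gives $V_{v'}=M_\zeta^{-1}(V_vM_\zeta-\dot M_\zeta)$. So $V_{v'}$ does not depend on $\eta$. It is traceless and polynomial since $\det M_\eta=1$. Its degree is bounded independently of $v'$, since $\eta$ can be chosen with $2k$ edges. Appending an edge $e$ from $v'$ to $v''$ to $\eta$ yields $\dot M_e=V_{v''}M_e-M_eV_{v'}$, which is \eqref{zc}.
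\end{proof}

From here the classical recursive argument applies (compare \cite{ong}), and we arrive at our first main result.

\begin{theorem}\label{thmfin}
Assume Hypothesis~\ref{hfin}. The following are equivalent.
\begin{enumerate}
\item[(i)] At every periodic $a\in\Omega^\Z$, the field $X$ has a Lax pair for at least one of $H$, $D$, $H_1$, $H_2$.
\item[(ii)] $\dot\Delta=0$ for all periodic $a\in\Omega^\Z$ and all their periods.
\item[(iii)] $X$ is given by \eqref{km} with $r=k-1$ and some constants $c_0,\dots,c_{k-1}$.
\item[(iv)] $X$ has all four Lax pairs at every bounded $a\in\Omega^\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lemW} and \ref{lemcons} it remains to show that (ii) implies (iii). Put $Y=\dot a/a$ and $V=\left(\begin{smallmatrix}u&\beta\\ \gamma&-u\end{smallmatrix}\right)$. The entries $(2,2)$, $(1,2)$, and $(1,1)$ of \eqref{zc} read
\[
\gamma^+=-a^2\beta,\qquad Y=-(u^++u+z\beta),\qquad -zY=z(u^+-u)+a^2\beta^++\gamma .
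\]
They give $2zu=a^2\beta^+-(a^-)^2\beta^--z^2\beta$, and hence
\[
2zY=z^2(\beta^+-\beta)-\Lambda\beta .
\]
Write the odd part of $\beta$ as $-2\sum_{j=0}^r\beta_jz^{2(r-j)+1}$, with $r$ independent of $a$ and $n$. Comparing odd powers of $z$ we get
\[
\beta_0^+=\beta_0,\qquad \beta_{j+1}^+-\beta_{j+1}=\Lambda\beta_j\quad(0\le j<r),\qquad Y=\Lambda\beta_r .
\]
A function of finitely many coefficients which is invariant under translation is constant, because any two finite words occur in a common sequence. Induction and \eqref{rec} therefore give $\beta_j=\sum_{l=0}^jc_{j-l}G_l$ with constants $c_l$. Then $Y=\Lambda\beta_r$ is \eqref{km}.

Finally, let $d$ be the largest index for which $G_d$ has a nonzero coefficient in \eqref{km}, if there is one. Then $a(n+d)$ enters $Y(n)$ only through the monomial $a(n+1)^2\cdots a(n+d)^2$ of $G_d^+$. So $\dot a(n)$ does depend on $a(n+d)$, and $d\le k$.
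\end{proof}

\section{Equivalence of all Lax pairs: infinite range}
\label{secinf}

We return to real coefficients and treat the \emph{Toda case} $X:\cJ\to\cJ$ and the \emph{KM case} $X:\cJ_0\to\cJ_0$ together.

\begin{hypo}\label{hinf}
The vector field $X$ commutes with translations, and $X(H^{(j)})\to X(H)$ entrywise whenever $H^{(j)}\to H$ entrywise and $\sup_j\|H^{(j)}\|<\infty$.
\end{hypo}

Such sequences $H^{(j)}$ converge strongly, so $X_f$ satisfies the hypothesis for every continuous $f$ (even, in the KM case).

In the following lemmas we assume Hypothesis~\ref{hinf} and that $\dot\Delta=0$ for all periodic $H$ with nonvanishing $a$ and all their periods. Since $1/\alpha$ is the leading coefficient of $\Delta$, this gives $\dot p=0$. By continuity, $\dot p=0$ holds for \emph{all} periodic $H$. We will exploit this where $H$ splits into finite matrices.

A \emph{block} is a real symmetric tridiagonal matrix $B$ of finite size at least two with nonzero off-diagonal entries, and with zero diagonal in the KM case. Its eigenvalues are simple. Let $p_B(z)=\det(z-B)$, and let $\ell_B$, $r_B$, $q_B$ be the characteristic polynomials obtained after deleting the first index, the last index, or both. We say that $B$ \emph{occurs} in $H$ if it is the compression of $H$ to an interval $[m+1,n]$ with $a(m)=a(n)=0$. Dotted quantities then refer to this interval.

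\begin{lemma}\label{lemblock}
If $B$ occurs in a periodic $H$, then $\dot p_B=0$.
\end{lemma}

\begin{proof}
One period of $H$ has the form $B\oplus Z$. Since $p$ depends on $a$ only through the squares, the derivatives of the vanishing coefficients do not contribute to $\dot p$, and
\[
\dot p_B\,p_Z+p_B\,\dot p_Z=0.
\]
In every period replace $Z$ by $Z+s$ in the Toda case and by $(1+s)Z$ in the KM case. For small $s\ne0$ the new $Z$ shares no eigenvalue with $B$, except possibly $0$ in the KM case. So $\dot p_B$ vanishes at all other eigenvalues of $B$. In the KM case $0$ is an eigenvalue only if the size of $B$ is odd, and then $\dot p_B(0)=0$ by parity. As $\deg\dot p_B<\deg p_B$, we get $\dot p_B=0$. Now let $s\to0$.
\end{proof}

The Desnanot--Jacobi identity says that $\ell_Br_B-p_Bq_B$ is the product of the squares of the off-diagonal coefficients of $B$. Hence $\ell_B$ and $r_B$ do not vanish on $\sigma(B)$, and by Lemma~\ref{lemblock}
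\begin{equation}\label{lr}
\frac{\dot\ell_B(\lambda)}{\ell_B(\lambda)}+\frac{\dot r_B(\lambda)}{r_B(\lambda)}\quad\text{is independent of }\lambda\in\sigma(B).
\end{equation}
For a block $J$ let $J^\infty$ be the periodic direct sum of copies of $J$, and define
\[
\varphi_J(\lambda)=\frac{\dot\ell_J(\lambda)}{2\,\ell_J(\lambda)},\qquad\lambda\in\sigma(J),
\]
with the derivative taken along $X(J^\infty)$. The key step is to compare two blocks by coupling them at resonance.

\begin{lemma}\label{lemres}
If $\lambda,\mu$ are eigenvalues of both blocks $J$ and $K$, then
\[
\varphi_J(\lambda)-\varphi_J(\mu)=\varphi_K(\lambda)-\varphi_K(\mu).
\]
\end{lemma}

\begin{proof}
Suppose first that $B$ and, immediately to its right, $B'$ occur within one period of some periodic $H$, and that both have the eigenvalues $\lambda,\mu$. In every period replace the zero between them by $\varepsilon\ne0$. This creates a block with characteristic polynomial
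\[
p_B\,p_{B'}-\varepsilon^2r_B\,\ell_{B'},
\]
whose derivative along $X$ vanishes by Lemma~\ref{lemblock}. At $z=\lambda,\mu$ both $p_B$ and $p_{B'}$ vanish, so the first term does not contribute and
\[
\frac{2\dot\varepsilon}{\varepsilon}+\frac{\dot r_B(z)}{r_B(z)}+\frac{\dot\ell_{B'}(z)}{\ell_{B'}(z)}=0,\qquad z=\lambda,\mu.
\]
Subtract the two equations, let $\varepsilon\to0$, and use \eqref{lr}. It follows that along $X(H)$ the number
\begin{equation}\label{inv}
\frac{\dot\ell_B(\lambda)}{\ell_B(\lambda)}-\frac{\dot\ell_B(\mu)}{\ell_B(\mu)}
\end{equation}
is the same for $B$ and $B'$.

Now let one period of $H$ consist of $2j+1$ copies of $J$ followed by $2j+1$ copies of $K$. Passing from neighbor to neighbor, we see that \eqref{inv} is the same for the middle copy of $J$ and the middle copy of $K$. When centered at these copies, $H$ converges to $J^\infty$ and to $K^\infty$, respectively, as $j\to\infty$. Hypothesis~\ref{hinf} gives the claim.
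\end{proof}

Call a block \emph{admissible} if we are in the Toda case, or if we are in the KM case and its size is odd.

\begin{lemma}\label{lemf}
There is a function $f:\R\to\R$ with $f(0)=0$ such that $\varphi_J-f$ is constant on $\sigma(J)$ for every admissible $J$. In the Toda case $f$ is continuous. In the KM case it is even and continuous on $\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $\lambda\ne0$ let $f(\lambda)=\varphi_K(\lambda)-\varphi_K(0)$, where $K$ is any block with eigenvalues $\lambda$ and $0$. This is well defined by Lemma~\ref{lemres}.

In the Toda case any two or three distinct real numbers form the spectrum of a block. Using a block with spectrum $\{\lambda,\mu,0\}$ and Lemma~\ref{lemres}, we get $\varphi_J(\lambda)-\varphi_J(\mu)=f(\lambda)-f(\mu)$ for all $\lambda,\mu\in\sigma(J)$. Taking $J=\frac12\left(\begin{smallmatrix}\lambda+\mu&\lambda-\mu\\ \lambda-\mu&\lambda+\mu\end{smallmatrix}\right)$ with $\mu\neq\lambda$ fixed shows that $f$ is continuous at $\lambda$.

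In the KM case every admissible $J$ has the eigenvalue $0$, so $\varphi_J-f=\varphi_J(0)$. Let $K$ have size three and off-diagonal entries $a(1)=a(2)=s>0$. Its eigenvalues are $0,\pm\sqrt2s$, and $\ell_K=z^2-a(2)^2$. Hence
\begin{equation}\label{ff}
f(\pm\sqrt2\,s)=-\frac{2\dot a(2)}{s}\qquad\text{at }K^\infty,
\end{equation}
which proves the remaining claims.
\end{proof}

Next we follow the moments of the spectral measure, as in \cite{km}, \cite{mos}, and in Gekhtman's suggestion recorded in \cite[Rem.~4.5]{mt}.

\begin{lemma}\label{lemmom}
The function $f$ is continuous, and for every admissible $J$ the compressions of $X(J^\infty)$ and $X_f(J^\infty)$ to a copy of $J$ coincide.
\end{lemma}

\begin{proof}
Let $\nu$ be the spectral measure of $J$ for the first basis vector and $m_j=(J^j)_{11}$ its moments. Then $\ell_J/p_J=\int(z-\lambda)^{-1}d\nu$. Since $\dot p_J=0$, partial fractions give $(\ell_J/p_J)^{\textstyle\cdot}=2\int(z-\lambda)^{-1}\varphi_J\,d\nu$. As $\dot m_0=0$, we have $\varphi_J=f-\int f\,d\nu$, and thus
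\begin{equation}\label{mom}
\dot m_j=2\int\lambda^jf\,d\nu-2m_j\int f\,d\nu .
\end{equation}
On the other hand, by \eqref{defX} the derivative of $m_j$ along $X_f$ is
\[
[2f(J)_++f(J)_d,J^j]_{11}=2(f(J)J^j)_{11}-2f(J)_{11}(J^j)_{11},
\]
which is the same. Order the entries of $J$ as $b(1),a(1),b(2),a(2),\dots$. Up to a polynomial in earlier entries, $m_{2i-1}$ equals $a(1)^2\cdots a(i-1)^2b(i)$ and $m_{2i}$ equals $a(1)^2\cdots a(i)^2$. So the $\dot m_j$ determine $\dot J$, and the second claim follows.

It remains to prove continuity at $0$ in the KM case. For $0<x<1$ and $\kappa\in\{\frac18,\frac14\}$ let $J$ be the block of size five with positive off-diagonal entries and spectral measure
\[
\nu=\tfrac14(\delta_1+\delta_{-1})+\tfrac\kappa2(\delta_x+\delta_{-x})+(\tfrac12-\kappa)\delta_0 .
\]
Its diagonal vanishes since $\nu$ is symmetric. As $x\to0$ we have $m_2,m_4\to\frac12$, so $a(1)^2,a(2)^2\to\frac12$. Since $\tr J^2=2+2x^2$, also $a(3),a(4)\to0$. The limit of $J^\infty$ is therefore independent of $\kappa$. By \eqref{mom},
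\[
a(1)\dot a(1)=\tfrac12(1-m_2)f(1)+\kappa(x^2-m_2)f(x).
\]
By Hypothesis~\ref{hinf} the left-hand side has a finite limit independent of $\kappa$. Then so does $\kappa f(x)$, which forces $f(x)\to0$.
\end{proof}

We can now state the second main result.

\begin{theorem}\label{thminf}
Assume Hypothesis~\ref{hinf}. In the KM case the following are equivalent.
\begin{enumerate}
\item[(i)] At every periodic $H$ with nonvanishing $a$, the field $X$ has a Lax pair for at least one of $H$, $D$, $H_1$, $H_2$.
\item[(ii)] $\dot\Delta=0$ for all periodic $H$ with nonvanishing $a$ and all their periods.
\item[(iii)] $X=X_f$ for an even continuous function $f$.
\item[(iv)] $X$ has all four Lax pairs at every $H$.
\end{enumerate}
In the Toda case the same holds with $H$-Lax pairs in {\rm(i)} and {\rm(iv)} and with an arbitrary continuous $f$ in {\rm(iii)}. In both cases $f$ is unique up to an additive constant.
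\end{theorem}

\begin{proof}
Again only the implication from (ii) to (iii) and the uniqueness need proof. Given $H$, let $J_j$ be its compression to $[-j,j]$, with all vanishing off-diagonal coefficients replaced by $1/j$. This block is admissible. If $J_j^\infty$ is placed with one copy on $[-j,j]$, it converges to $H$ entrywise and boundedly. By Lemma~\ref{lemmom}, any fixed entry of $X(J_j^\infty)$ equals that of $X_f(J_j^\infty)$ for large $j$. Both fields satisfy Hypothesis~\ref{hinf}, so $X(H)=X_f(H)$.

If $X_f=0$, the right-hand side of \eqref{mom} vanishes for all $j$. Then $f$ is constant on the spectrum of every admissible block, and hence constant.
\end{proof}

\begin{remark}
Neither part of Hypothesis~\ref{hinf} can be dropped. For $f(\lambda)=\lambda^2$ the fields $a(0)X_f(H)$ and $\|H\|X_f(H)$ have all four Lax pairs. The first is continuous but not translation invariant. The second is translation invariant and norm continuous, but not continuous in the required sense. Note also that by \eqref{ff} a Lax equation in the KM case is determined by its values on the $3$-periodic sequences $(s,s,0)$.
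\end{remark}

\section{The flows}
\label{secflow}

It remains to solve the equations we have found. Let $f$ be a real Borel function which is bounded on bounded sets. A \emph{solution} of $\dot H=X_f(H)$ on an interval containing $0$ is a locally norm bounded curve in $\cJ$ whose entries are locally absolutely continuous and satisfy \eqref{toda} almost everywhere. The entries of $f(H(t))$ are then Borel functions of $t$, since this holds for polynomials and is preserved under bounded pointwise limits of $f$. We work in $\ell^2(\Z,\R)$.

The matrix $f(H)_\as$ need not be a bounded operator. However, its commutators with spatial cutoffs are bounded, and this is enough. The following argument is in the spirit of DiPerna and Lions \cite{dl}.

\begin{lemma}\label{lemprop}
Let $C(t)$ be symmetric operators, locally bounded in norm, with measurable entries.
\begin{enumerate}
\item[(a)] Let $u,v$ be locally bounded and measurable with values in $\ell^2$. If $u$ has locally absolutely continuous components and $\dot u=C_\as u+v$ holds componentwise almost everywhere, then
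\[
\|u(t)\|^2-\|u(s)\|^2=2\int_s^t\spr{u}{v}\,dt'.
\]
\item[(b)] For $v=0$ there is exactly one such solution with given $u(0)$, and $u(t)=U(t)u(0)$ with $U(t)$ unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
The rows of $C_\as$ have $\ell^2$ norm at most $\|C\|$, so the equation makes sense. Let $\chi_<$, $\chi_K$, $\chi_>$ be the projections onto $n<-K$, $|n|\le K$, $n>K$. The finite matrix $\chi_KC_\as\chi_K$ is skew-symmetric, while $\chi_KC_\as\chi_>=\chi_KC\chi_>$ and $\chi_KC_\as\chi_<=-\chi_KC\chi_<$. Hence
\[
\frac12\frac d{dt}\|\chi_Ku\|^2=\spr{\chi_Ku}{C(\chi_>-\chi_<)u+v}.
\]
Integrating and letting $K\to\infty$ gives (a) by dominated convergence.

In (b), uniqueness and conservation of the norm follow from (a). For existence solve the finite systems $\dot u_K=\chi_KC_\as\chi_Ku_K$ with initial value $\chi_Ku(0)$. Then $\|u_K(t)\|\le\|u(0)\|$ and $|\dot u_K(n,t)|\le\|C(t)\|\|u(0)\|$. By the Arzel\`a--Ascoli theorem a subsequence converges componentwise, hence weakly, for all $t$. As the rows of $C_\as$ lie in $\ell^2$, we can pass to the limit in the integrated equation. The initial value can equally be prescribed at any other time, so the isometry $U(t)$ is onto.
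\end{proof}

The solution will be given by the QR formula, which is due to Symes \cite{sym} for matrices and was taken to Hilbert space by Deift, Li, and Tomei \cite{dlt}. The point here is that it yields \emph{every} solution on the whole line, although $f$ has no smoothness. Let $\cN_n$ be the space of sequences vanishing on $(n,\infty)$ and $\Pi_n$ the projection onto it.

\begin{theorem}\label{thmflow}
For every $H(0)\in\cJ$ the equation $\dot H=X_f(H)$ has a unique solution. It is global, continuously differentiable in norm, and given by
\begin{equation}\label{qr}
H(t)=O(t)^*H(0)O(t),\qquad e^{tf(H(0))}=O(t)R(t),
\end{equation}
where $O(t)$ is unitary, $R(t)\cN_n=\cN_n$ for all $n$, and $R(t)$ has positive diagonal. The time one maps define an action of the additive group of all such functions $f$ on $\cJ$. The signs of the $a(n)$ are preserved, and $\cJ_0$ is invariant if $f$ is even.
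\end{theorem}

\begin{proof}
\emph{Existence.} Put $E=E(t)=e^{tf(H(0))}$. The orthogonal projection onto $E\cN_n$ is
\[
\Pi_n(t)=E\big(\Pi_nE^2|_{\cN_n}\big)^{-1}\Pi_nE,
\]
which is smooth in $t$. Let $e_n(t)$ be the normalization of $(1-\Pi_{n-1}(t))E\delta_n$. The spaces $E\cN_n$ grow by one dimension at each step, have trivial intersection, and have dense union. So the $e_n(t)$ form an orthonormal basis. Then $O\delta_n=e_n$ and $R=O^*E$ give the unique factorization with the stated properties. The symmetric operator $H(t)=O^*H(0)O=RH(0)R^{-1}$ maps $\cN_n$ into $\cN_{n+1}$ and thus lies in $\cJ$.

Let $C(t)=f(H(t))$, so that $C_{mn}=\spr{e_m}{f(H(0))e_n}$. Since $E^{-1}e_n\in\cN_n$, we have $\dot e_n-f(H(0))e_n\in E\cN_n$. Hence $\spr{e_m}{\dot e_n}=C_{mn}$ for $m>n$, and by skew-symmetry $\spr{e_m}{\dot e_n}=-(C_\as)_{mn}$ for all $m,n$. Differentiating $H_{mn}=\spr{e_m}{H(0)e_n}$ now gives $\dot H=[C_\as,H]$. Moreover $\|\dot e_n\|\le\|C(0)\|$, so the entries of $H(t)$ and $C(t)$ are uniformly Lipschitz. By \eqref{toda}, $H(t)$ is $C^1$ in norm.

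\emph{Uniqueness.} Let $H(t)$ be any solution, $C(t)=f(H(t))$, and $U(t)$ as in Lemma~\ref{lemprop}. If $\dot u=C_\as u$, then
\[
(Hu)^{\textstyle\cdot}=[C_\as,H]u+HC_\as u=C_\as Hu.
\]
The rearrangements are justified because $H$ is tridiagonal and the rows of $C_\as$ lie in $\ell^2$. Thus $H(t)U(t)=U(t)H(0)$, and consequently $C(t)U(t)=U(t)C(0)$.

For $x\in\ell^2$ put $y(t)=U(t)E(t)x$. Differentiating the exponential series termwise gives $\dot y=(C_\as+C)y$. The matrix $C_\as+C$ is upper triangular, so $\hat y=(1-\Pi_n)y$ satisfies the closed equation
\[
\dot{\hat y}=\hat C_\as\hat y+\hat C\hat y,\qquad\hat C=(1-\Pi_n)C(1-\Pi_n).
\]
By Lemma~\ref{lemprop}\,(a) and Gronwall's inequality, $\hat y$ vanishes either for all $t$ or for none. This means $U(t)E(t)\cN_n=\cN_n$ for all $n$. Hence $U(t)^*\delta_n=\pm e_n(t)$, and the sign is positive by weak continuity in $t$. So $U(t)^*=O(t)$, which proves \eqref{qr}.

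\emph{Remaining claims.} If $e^{g(H)}=OR$ and $e^{f(O^*HO)}=O'R'$, then $e^{(f+g)(H)}=(OO')(R'R)$. Uniqueness of the factorization gives the group law. The signs of the $a(n)$ are preserved by the first equation in \eqref{toda}. For even $f$, the map $H\mapsto-\Sigma H\Sigma$ takes solutions to solutions. Its set of fixed points is $\cJ_0$, which is therefore invariant by uniqueness.
\end{proof}

In particular, $H(t)$ is unitarily equivalent to $H(0)$ for all $f\in C^2$, as asked in \cite{or}. Combining Theorems~\ref{thminf} and \ref{thmflow} we obtain a characterization which makes no reference to Lax pairs.

\begin{corollary}
Assume Hypothesis~\ref{hinf}. The set $\sigma(H(t))$ is constant along every solution of $\dot H=X(H)$ if and only if $X=X_f$ for a continuous function $f$, which is even in the KM case.
\end{corollary}

\begin{proof}
Sufficiency follows from \eqref{qr}. Conversely, let $H$ be $N$-periodic with nonvanishing $a$. The field $X$ restricts to a continuous field on the finite dimensional space of $N$-periodic operators, so Peano's theorem provides a local $N$-periodic $C^1$ solution through $H$. The numbers $\tau_j/N$ are the moments of the density of states. For a periodic Jacobi operator this measure is the equilibrium measure of the spectrum \cite[Sect.~5.5]{sim}. Hence $\dot\tau_j=0$ for all $j$, and Lemma~\ref{lemcons} and Theorem~\ref{thminf} apply.
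\end{proof}

\end{document}
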